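\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\cO}{\mathcal O}

\title{Shock formation and a sharp threshold for\\ causal viscous relativistic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that smooth solutions of the conformal Bemfica--Disconzi--Noronha--Kovtun (BDNK) equations of viscous relativistic hydrodynamics can form shocks in finite time. For plane-symmetric data of small amplitude and every strictly hyperbolic causal frame, we find an explicit and asymptotically sharp threshold for the initial gradient. Below it, the solution is global. Above it, the gradient blows up at an explicit time, while temperature and velocity stay bounded. For large amplitudes and subluminal characteristic speeds, we show that there is no such threshold: shocks form from data whose Knudsen number is arbitrarily small to any prescribed order. The mechanism is an instability of contracting Bjorken flow, for which we obtain the exact power law of the shock time.
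\end{abstract}

\section{Introduction}

In Newtonian fluid mechanics, viscosity is a parabolic effect that smooths out the shocks of the Euler equations. A relativistic theory has to be causal, so its viscous equations are hyperbolic, and it is no longer clear that viscosity prevents shocks. We study this question for the theory of Bemfica, Disconzi, Noronha and Kovtun \cite{BDN18,Kov19,BDN22}, which is a causal and stable relativistic version of the Navier--Stokes equations.

For a conformal fluid on Minkowski spacetime, the \emph{BDNK equations} read
\begin{equation}\label{eq:bdnk}
\begin{aligned}
\partial_\alpha T^{\alpha\beta}&=0,\\
T^{\alpha\beta}&=\big(\tfrac34\theta^4+\mathcal A\big)\big(u^\alpha u^\beta+\tfrac13\Delta^{\alpha\beta}\big)+\mathcal Q^\alpha u^\beta+u^\alpha\mathcal Q^\beta+\pi^{\alpha\beta},\\
\mathcal A&=\chi\theta^3\big(3u^\alpha\partial_\alpha\log\theta+\partial_\alpha u^\alpha\big),\qquad
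\mathcal Q^\alpha=\lambda\theta^3\big(u^\beta\partial_\beta u^\alpha+\Delta^{\alpha\beta}\partial_\beta\log\theta\big),\\
\pi^{\alpha\beta}&=-\eta\theta^3\Delta^{\alpha\alpha'}\Delta^{\beta\beta'}\big(\partial_{\alpha'}u_{\beta'}+\partial_{\beta'}u_{\alpha'}-\tfrac23\Delta_{\alpha'\beta'}\,\partial_\gamma u^\gamma\big).
\end{aligned}
\end{equation}
Here $u$ is the unit four-velocity, $\Delta$ is the projector orthogonal to $u$, and $\theta>0$ is a constant multiple of the temperature. The constant $\eta$ measures the shear viscosity, and the constants $\chi,\lambda$ specify the \emph{frame}. We always assume
\begin{equation}\label{eq:frame}
\chi>4\eta>0,\qquad \lambda\geq\frac{3\chi\eta}{\chi-\eta}.
\end{equation}
These are the causality and stability conditions of \cite{BDN18}, without the degenerate endpoint $\chi=4\eta$. We call the frame \emph{subluminal} if the last inequality is strict, and \emph{luminal} otherwise.

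Two questions arise. Can a smooth solution of \eqref{eq:bdnk} develop a shock? If so, can this happen for data in the regime of validity of the theory, where gradients are small on the scale of the mean free path? We answer the first question for all frames \eqref{eq:frame} and the second for all subluminal frames. In both cases the answer is yes.

\subsection{Prior and related results}

\paragraph{The BDNK equations.} Causality and local well-posedness were established in \cite{BDN18,BDN22}; see the survey \cite{Dis24}. Constant states are stable in three dimensions under perturbations that are small in high Sobolev norms \cite{FS24}. In subluminal frames some strong shocks have no viscous profile \cite{Fre21}, but this does not decide whether smooth solutions break down. Freist\"uhler \cite{Fre24} observed that all modes of the natural first-order form of such systems are linearly degenerate, which left open the possibility that singularities are avoided.

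On the numerical side, viscous smoothing of shocks is seen in \cite{PP21,Pat26}. In contrast, Keeble and Pretorius \cite{KP25} found evidence of finite-time singularities, for a fluid that is initially at rest and in local equilibrium, when the viscosity is large. Whether shocks form within the regime of validity is raised as an open question in \cite{APS25}. We know of no earlier proof of shock formation for \eqref{eq:bdnk}.

\paragraph{Other dissipative models.} Breakdown for Israel--Stewart theories is studied in \cite{DHR23,Bem25}. B\"arlin \cite{Bar23} extended John's blowup theorem \cite{Joh74} to first-order systems with sources and a genuinely nonlinear mode. Critical thresholds for $2\times2$ relaxation systems are due to Li and Liu \cite{LL09}.

\paragraph{Perfect fluids on homogeneous backgrounds.} Our starting point is the work of Ofner and Oliynyk \cite{OO26} on perfect fluids in decelerated spacetimes, which builds on \cite{Lax64,Hor97}. They bound the amplitude independently of the gradient, and reduce the gradient to a Riccati equation $\zeta'=A_2\zeta^2+A_1\zeta+A_0$ along a characteristic. The size of $\int A_2\exp(\int A_1)$ then determines the lifespan. We apply this scheme with viscous relaxation in place of cosmological damping. At equilibrium the integral is finite, which gives a threshold. On contracting Bjorken flow it diverges, so arbitrarily small perturbations form shocks.

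The system \eqref{eq:bdnk} has four wave families, and we have no invariant region for it. We use instead the $L^1$ estimates of John \cite{Joh74} and the interaction functional of Glimm \cite{Gli65}. We also use an energy with a cross term in the spirit of \cite{SK85}, and the density of characteristics as an unknown, as in \cite{Hor97,Chr07}.

\subsection{Main results}

We consider plane-symmetric solutions. These depend only on $(t,x)$ and have $u=(\cosh\varphi,\sinh\varphi,0,0)$. Put $\ell=\log\theta$, $\psi=(\ell,\varphi)$ and
\[
D=\cosh\varphi\,\partial_t+\sinh\varphi\,\partial_x,\qquad N=\sinh\varphi\,\partial_t+\cosh\varphi\,\partial_x,\qquad V=(D\ell,N\ell,D\varphi,N\varphi).
\]
The characteristic speeds in the rest frame are the roots $c_1>c_2>c_3=-c_2>c_4=-c_1$ of
\begin{equation}\label{eq:char}
\chi\lambda(3c^2-1)^2=4\eta(\lambda+3\chi c^2).
\end{equation}
Comparing both sides at $c^2=0,\frac13,1$ shows that $0<c_2^2<\frac13<c_1^2\le1$, with $c_1<1$ exactly in subluminal frames. Define
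\begin{equation}\label{eq:defs}
\rho_i=\frac{\chi+\lambda}{\lambda+3\chi c_i^2},\qquad r_i=(-c_i^2\rho_i,\ c_i\rho_i,\ -c_i,\ 1),\qquad d_i=\frac{\rho_i/\chi+1/\lambda}{2(1+\rho_i)}.
\end{equation}
The $r_i$ form a basis, and we write $V=\sum_i w_ir_i$.

\begin{theorem}\label{thm1}
Let $M>0$ and $0<\tau<1$. There are $\epsilon_0,C>0$ with the following property. Let $(\psi,\partial_t\psi)|_{t=0}\in C_c^\infty(\R)$ satisfy
\begin{equation}\label{eq:small}
\|\psi(0)\|_{L^2}+\|\psi(0)\|_{L^\infty}+\|V(0)\|_{L^1}\le\epsilon
\end{equation}
with $\epsilon\le\epsilon_0$, and $\max_i\|w_i(0)\|_{L^\infty}\le M$. Set $m_i=(1-c_i^2)\max_x(-w_i(0,x))$.
\begin{enumerate}[label=(\roman*)]
\item If $m_i\le(1-\tau)d_i$ for all $i$, then the solution is global. Moreover, $V$ is bounded and $|\psi|\le C\sqrt\epsilon$.
\item If $m_i\ge(1+\tau)d_i$ for some $i$, then the lifespan $T$ is finite, and
\[
|T-T_0|\le\tau,\qquad T_0=\min_{i:\,m_i>d_i}\frac1{d_i}\log\frac{m_i}{m_i-d_i}.
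\]
Moreover, $\limsup_{t\to T}\|V(t)\|_{L^\infty}=\infty$, while $|\psi|\le C\epsilon$ on $[0,T)\times\R$.
\end{enumerate}
\end{theorem}

\begin{remark}[Data in local equilibrium]
As in \cite{KP25}, let the fluid be at rest with vanishing viscous stress. This means $\varphi=0$ and $V=\partial_x\ell\,(0,1,-1,0)$. By Lemma \ref{lem:eig}, $w_i=\partial_x\ell/(2c_i(1+\rho_i))$. For small temperature variations, such as $\ell=\epsilon f(x/\epsilon)$, the threshold is therefore
\[
\|\partial_x\log\theta\|_{L^\infty}=\min_{i:\,c_i^2<1}\frac{|c_i|}{1-c_i^2}\Big(\frac{\rho_i}\chi+\frac1\lambda\Big).
\]
The luminal frame of \cite{KP25} has $(\chi,\lambda)=(\frac{25}4\eta,\frac{25}7\eta)$, $c_2=\frac15$ and $\rho_2=\frac{25}{11}$, so its threshold is $\frac{59}{440\,\eta}$. It decreases with the viscosity, in qualitative agreement with those simulations.
\end{remark}

For the second result we use coordinates $t=-s\cosh Y$, $x=s\sinh Y$ on the wedge $\{t<-|x|\}$. Time runs towards $s=0$. In Section \ref{sec:bjorken} we construct, for each $\Theta_0>0$, a \emph{contracting Bjorken flow} $\bar\varphi=-Y$, $\bar\theta=\bar\theta(s)$ with $\bar\theta(1)=\Theta_0$. It is smooth on the whole wedge.

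\begin{theorem}\label{thm2}
Let the frame be subluminal, $\Theta_0>0$ and $0\ne f\in C_c^\infty((-1,1))$. For small $\epsilon>0$ let $h=|\log\epsilon|^{-2}$, and prescribe on $\{s=1\}$ the data
\begin{equation}\label{eq:bjdata}
\ell=\bar\ell+\epsilon hf(Y/h),\qquad\varphi=-Y,\qquad V=\bar V+\epsilon f'(Y/h)\,(0,1,-1,0).
\end{equation}
These converge to the Bjorken data in every $C^k$ as $\epsilon\to0$. Let $\Omega$ be the region to the right of the $c_1$-characteristic issuing from $Y=-h$. Then the solution is smooth in $\Omega$ for $s_\epsilon<s\le1$, where
\[
s_\epsilon=(C_*+o(1))\,\epsilon^{1/\nu}\qquad(\epsilon\to0).
\]
Here $C_*>0$, and $\nu>0$ is given by \eqref{eq:nu}. In this region $|\psi-\bar\psi|=o(1)$ uniformly, while $\partial_\alpha u^\alpha\to-\infty$ along a sequence converging to a point of $\{s=s_\epsilon\}$.
\end{theorem}

The mean free path is proportional to $1/\theta$. We therefore define the \emph{Knudsen number of order $k$} by
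\[
\Kn_k=\max\big\{\theta^{-j}|X_1\cdots X_j\psi|\ :\ 1\le j\le k,\ X_1,\dots,X_j\in\{D,N\}\big\}.
\]
It is invariant under boosts. For initial data, higher time derivatives are computed from the equations.

\begin{theorem}\label{thm3}
Let the frame be subluminal. For every $k\ge1$ and $\kappa>0$ there are data $(\psi,\partial_t\psi)|_{t=0}\in C_c^\infty(\R)$ with $\sup_x\Kn_k\le\kappa$ whose solution has finite lifespan. The development of a compact interval of these data contains a region in which $\psi$ is bounded and $\partial_\alpha u^\alpha$ is unbounded.
\end{theorem}

\begin{remark}[Scope]
Theorem \ref{thm3} shows that in subluminal frames the smallness condition \eqref{eq:small} in Theorem \ref{thm1}(i) cannot be dropped, however small the Knudsen number is. The data involve large Lorentz factors, and we do not claim that the shock we construct is the earliest singularity in $t$. We do not know whether Theorem \ref{thm3} holds in luminal frames. There is no conflict with \cite{Fre24}: the derivatives $V$ are unknowns of the first-order system, and it is these unknowns that become unbounded.
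\end{remark}

\subsection{Overview of this article}
\begin{itemize}
\item Section \ref{sec:not} fixes conventions.
\item Section \ref{sec:eq} writes \eqref{eq:bdnk} as a system for $V$, diagonalizes it, and introduces the Bjorken background.
\item Section \ref{sec:ric} derives the Riccati equations and shows that the fastest mode grows on that background.
\item Section \ref{sec:est} contains an amplitude bound that is independent of the size of the gradient, and an energy estimate.
\item Sections \ref{sec:p1}--\ref{sec:p3} prove the three theorems. The appendix treats the background ODE.
\end{itemize}

\section{Notation and definitions}\label{sec:not}

Solutions are smooth and plane-symmetric. We write $V=(p,P,z,Z)$ and $|w|=\max_i|w_i|$. We use the constants $b=\chi+\lambda$ and $\mu=\frac13(\chi-4\eta)>0$, and the following linear forms in $V$:
\[
a=3p+Z,\qquad q=z+P,\qquad A=\chi a,\qquad Q=\lambda q,\qquad S=\chi p+\mu Z=\tfrac13(A-4\eta Z).
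\]
The symbols $C$, $c_0>0$ and $\cO$ involve constants that may change from line to line. They may depend on $\eta,\chi,\lambda$, but never on $\epsilon$. We set
\[
\Gamma_i=\cosh\varphi+c_i\sinh\varphi,\qquad\Lambda_i=\frac{\sinh\varphi+c_i\cosh\varphi}{\Gamma_i},
\]
so that $D+c_iN=\Gamma_i(\partial_t+\Lambda_i\partial_x)$. An \emph{$i$-characteristic} is an integral curve of this vector field. For bounded $\varphi$, the speeds $\Lambda_1>\dots>\Lambda_4$ are uniformly separated.

\section{The BDNK equations in plane-symmetry}\label{sec:eq}

\subsection{The equations of motion}

Let $n=(\sinh\varphi,\cosh\varphi,0,0)$. The $(t,x)$-block of $T$ is
\begin{equation}\label{eq:T}
\big(\tfrac34\theta^4+\theta^3A\big)\,u\otimes u+\theta^3Q\,(u\otimes n+n\otimes u)+\big(\tfrac14\theta^4+\theta^3S\big)\,n\otimes n .
\end{equation}
We have
\[
Du=zn,\quad Dn=zu,\quad Nu=Zn,\quad Nn=Zu,\quad \operatorname{div}u=Z,\quad\operatorname{div}n=z,
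\]
and hence $[D,N]=zD-ZN$. Take the $u$- and $n$-components of \eqref{eq:bdnk}, divide by $\theta^3$, and append the commutator identity for $\ell$ and for $\varphi$. This gives
\begin{equation}\label{eq:sys}
B^0DV+B^1NV+\theta\,(a,q,0,0)+F(V)=0,
\end{equation}
where the constant matrices are given by $B^0V=(A,Q,P,Z)$ and $B^1V=(Q,S,-p,-z)$, and
\[
F(V)=\big(3pA+3PQ+(A+S)Z+2Qz,\ \ 3pQ+3PS+2QZ+(A+S)z,\ \ ZP-zp,\ \ Z^2-z^2\big).
\]

\subsection{Characteristic variables}

For $c=c_i$ and $\rho=\rho_i$, the definition of $\rho$ and \eqref{eq:char} give
\begin{equation}\label{eq:ids}
\chi(1-3c^2\rho)=\lambda(\rho-1),\qquad\mu=c^2(b\rho-\lambda),\qquad4\eta=\lambda(3c^2-1)(1-\rho).
\end{equation}
For the second identity, note that \eqref{eq:char} is equivalent to $(\mu+\lambda c^2)(\lambda+3\chi c^2)=b^2c^2$. The third shows that $Q_i:=\lambda c_i(\rho_i-1)\neq0$ and $\rho_1<1$.

\begin{lem}\label{lem:eig}
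Let $l_i=\frac1{2(1+\rho_i)}\big(\frac{c_i\rho_i}{Q_i},\frac1{Q_i},\frac1{c_i},1\big)$. Then
\[
B^1r_i=c_iB^0r_i,\qquad l_iB^1=c_il_iB^0,\qquad l_iB^0r_j=\delta_{ij}.
\]
In particular, $w_i=l_iB^0V$. Moreover,
\[
l_i\cdot(a,q,0,0)\big|_{V=r_i}=d_i,\qquad F(r_i)=(1-c_i^2)B^0r_i.
\]
\end{lem}

\begin{proof}
Write $c=c_i$ and $\rho=\rho_i$. By \eqref{eq:ids}, at $V=r_i$ we have $(A,Q,S)=Q_i(c^{-1},1,c)$. Thus $B^0r_i=(Q_i/c,Q_i,c\rho,1)$ and $B^1r_i=cB^0r_i$. The values of $l_iB^0r_i$ and $d_i$ follow at once.

The left eigenvector relation is the identity of linear forms
\[
c\rho Q+S-\tfrac{Q_i}cp-Q_iz=c^2\rho A+cQ+Q_iP+cQ_iZ.
\]
The coefficients of $P$ and $z$ agree by the definition of $Q_i$, and those of $p$ and $Z$ agree by \eqref{eq:ids}. Since the $c_i$ are distinct, $l_iB^0r_j=0$ for $i\ne j$.

Finally, at $V=r_i$ we have $3pA+3PQ=3pQ+3PS=0$. The remaining terms give $F=(1-c^2)(Q_i/c,Q_i,c\rho,1)$.
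\end{proof}

Together with $D\ell=p$ and $D\varphi=z$, the system \eqref{eq:sys} is thus a diagonal hyperbolic system for $(\psi,w)$. Its constraints propagate, because $C_1=N\ell-P$ and $C_2=N\varphi-Z$ satisfy
\[
DC_1=-ZC_1-(P+C_1)C_2,\qquad DC_2=-(2Z+C_2)C_2.
\]
We can therefore use the classical local theory \cite{Hor97,LY85}.

\begin{prop}\label{prop:lwp}
Smooth data on a spacelike curve launch a unique smooth local solution, which depends continuously on the data in $C^\infty$. Existence and uniqueness also hold in determinate regions, that is, regions that backward characteristics cannot leave before they reach the initial curve. The solution continues as long as $\psi$ and $V$ stay bounded.
\end{prop}

The usual continuation criterion also involves $\partial_xV$. Here the speeds depend only on $\varphi$, whose derivatives are controlled by $V$. Hence $\partial_xV$ solves a linear system with bounded coefficients, and needs no separate assumption.

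\subsection{The background solution}\label{sec:bjorken}

Let $\sigma=-\log s$. For any solution in the wedge, set $\vartheta=\varphi+Y$. Then
\begin{equation}\label{eq:milne}
sD=\cosh\vartheta\,\partial_\sigma+\sinh\vartheta\,\partial_Y,\qquad sN=\sinh\vartheta\,\partial_\sigma+\cosh\vartheta\,\partial_Y.
\end{equation}
Suppose that $\bar\vartheta=0$ and $\bar\theta=\Theta(\sigma)/s$, and put $y=s\bar a$. Then $s\bar V=(\frac{1+y}3,0,0,-1)$, and the equations reduce to
\begin{equation}\label{eq:ode}
\Theta'=\frac{y-2}3\,\Theta,\qquad y'=-\frac{\Theta y}\chi-y^2-\frac23y+\frac{4\eta}{3\chi}.
\end{equation}
Let $y_\infty\in(0,\frac13)$ be the positive root of $y(3y+2)=4\eta/\chi$. The \emph{contracting Bjorken flow} is the solution provided by Lemma \ref{lem:ode}. It exists for all $\sigma\in\R$, has $\Theta$ decreasing with $\Theta(0)=\Theta_0$, and satisfies
\begin{equation}\label{eq:bg}
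0\le y\le y_\infty,\qquad \Theta+|y-y_\infty|=\cO(e^{-5\sigma/9})\quad\text{for }\sigma\ge0.
\end{equation}

\section{Derivation of Riccati-type equations}\label{sec:ric}

\subsection{The general equation}

Apply $l_i$ to \eqref{eq:sys}. By Lemma \ref{lem:eig}, the only square in $l_i\cdot F(V)$ is $(1-c_i^2)w_i^2$. Hence
\begin{equation}\label{eq:ric}
(D+c_iN)w_i=-\theta\sum_jL_{ij}w_j-(1-c_i^2)w_i^2+\sum_{j<k}\Xi_{ijk}w_jw_k,\qquad L_{ii}=d_i,
\end{equation}
with constants $L_{ij}$ and $\Xi_{ijk}$. Since $\operatorname{div}(u+c_in)=Z+c_iz=\sum_j(1-c_ic_j)w_j$, the square cancels in divergence form. With $f_i=\Gamma_iw_i$ and $|\psi|\le1$,
\begin{equation}\label{eq:div}
\partial_tf_i+\partial_x(\Lambda_if_i)=h_i,\qquad|h_i|\le C\sum_j|f_j|+C\sum_{j<k}|f_jf_k|.
\end{equation}

\subsection{The equation on the Bjorken background}

Set $\tilde\psi=(\ell-\bar\ell,\vartheta)$, $\omega_i=s(w_i-\bar w_i)$ and $\omega_\perp=(\omega_2,\omega_3,\omega_4)$. Let $\tilde\Gamma_i,\tilde\Lambda_i$ be $\Gamma_i,\Lambda_i$ with $\vartheta$ in place of $\varphi$. By \eqref{eq:sys} and \eqref{eq:milne},
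\[
(\partial_\sigma+\tilde\Lambda_i\partial_Y)(sw_i)=-sw_i-\tilde\Gamma_i^{-1}\Big(s\theta\sum_jL_{ij}\,sw_j+l_i\cdot F(sV)\Big).
\]
Subtract the same equation for the background. For $\sigma\ge0$ and $|\tilde\psi|\le1$ this yields
\begin{equation}\label{eq:om}
(\partial_\sigma+\tilde\Lambda_i\partial_Y)\omega_i=\sum_jM_{ij}(\sigma)\omega_j-\frac{1-c_i^2}{\tilde\Gamma_i}\omega_i^2+\cO\big(|\omega||\omega_\perp|+|\tilde\psi|(1+|\omega|)\big).
\end{equation}
The coefficients $M_{ij}=-\delta_{ij}-\Theta L_{ij}-l_i\cdot F'(s\bar V)r_j$ are bounded. Inverting \eqref{eq:milne} also gives
\begin{equation}\label{eq:dY}
\partial_Y\vartheta=\sum_j\tilde\Gamma_j\omega_j+1-\cosh\vartheta,\qquad|\partial_Y\tilde\psi|\le C(|\omega|+|\tilde\psi|).
\end{equation}

\begin{lem}\label{lem:nu}
Let $\rho=\rho_1$ and $\delta=3c_1^2-1\in(0,2]$. Then $M_{11}(\sigma)=\nu+\cO(e^{-5\sigma/9})$, where
\begin{equation}\label{eq:nu}
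\nu=\frac{2(1-\rho)+\delta(5\rho-1)-y_\infty(6\rho+4b/\lambda)}{6(1+\rho)}>0.
\end{equation}
\end{lem}

\begin{proof}
Write $c=c_1$. At a point $V=(p,0,0,Z)$, the four components of $F'(V)r_1$ are
\begin{gather*}
\tfrac3cpQ_1+(1-3c^2\rho)A+S+(c+\tfrac1c)Q_1Z,\qquad3pQ_1+3c\rho S+2Q_1Z-c(A+S),\\
c\rho Z+cp,\qquad2Z.
\end{gather*}
Therefore
\[
2(1+\rho)\,l_1\cdot F'(V)r_1=(3\rho+4)p+(4+2\rho+c^2\rho)Z+\frac{\rho(1-3c^2\rho)A-A+(4\rho-1)S}{\lambda(\rho-1)}.
\]
By \eqref{eq:ids} and $3S-A=-4\eta Z$, the fraction equals $\rho a+4S/\lambda+\delta Z$. Now insert $p=\frac{1+y}3$, $Z=-1$, $a=y$ and $3S=\chi y+\lambda\delta(1-\rho)$. We obtain
\[
M_{11}=-\Theta d_1+\frac{2(1-\rho)+\delta(5\rho-1)-y(6\rho+4b/\lambda)}{6(1+\rho)},
\]
and the asymptotics follow from \eqref{eq:bg}.

It remains to prove positivity. Write $y=y_\infty$. We have $1/\rho=1+\chi\delta/b$, and \eqref{eq:char} gives $y(3y+2)=4\eta/\chi=\lambda\rho\delta^2/b$. Consequently,
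\[
\frac{6(1+\rho)}\rho\,\nu=\frac\chi b\,\delta(2-\delta)+\Phi(\delta),\qquad\Phi(\delta)=4\delta-\frac{4\delta^2}{3y+2}-6y.
\]
Since $\lambda\rho<b$, we have $\delta_*:=\sqrt{y(3y+2)}<\delta\le2$. Since $y<\frac13$, we have $\delta_*>3y$. The function $\Phi$ is concave, with
\[
\Phi(\delta_*)=4\delta_*-10y>0,\qquad\Phi(2)=\frac{6y(2-3y)}{3y+2}>0.
\]
Hence $\Phi(\delta)>0$.
\end{proof}

\section{Preliminary estimates}\label{sec:est}

In this section the data are compactly supported, and $T$ denotes the lifespan.

\subsection{A bound on the amplitude}

\begin{lem}\label{lem:amp}
Given $T_1>0$, there are $\epsilon_1,C>0$, independent of $\|V(0)\|_{L^\infty}$, such that the following holds. If \eqref{eq:small} is satisfied with $\epsilon\le\epsilon_1$, then for $t\le T_1$ and $t<T$,
\[
\|\psi(t)\|_{L^\infty}+\|V(t)\|_{L^1}\le C\epsilon,\qquad\int_0^t|w_j|(t',X(t'))\,dt'\le C\epsilon,
\]
where $X$ is any $i$-characteristic with $i\ne j$.
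\end{lem}

\begin{proof}
Define
\[
\mathcal L=\sum_i\|f_i\|_{L^1},\qquad I=\sum_{j<k}\int|f_jf_k|\,dx,\qquad\mathcal G=\sum_{j<k}\iint_{x<x'}|f_j(x)||f_k(x')|\,dx\,dx'.
\]
We make the bootstrap assumption that $|\psi|\le1$ and that $\mathcal L$ is below a small constant. By \eqref{eq:div},
\begin{equation}\label{eq:abs}
\partial_t|f_i|+\partial_x(\Lambda_i|f_i|)\le|h_i|
\end{equation}
in the sense of distributions. Since $\Lambda_j-\Lambda_k\ge c_0$ for $j<k$, it follows that
\[
\mathcal L'\le C(\mathcal L+I),\qquad\mathcal G'\le-c_0I+C\mathcal L(\mathcal L+I).
\]
For a large constant $C_0$ and small $\mathcal L$, this gives $(\mathcal L+C_0\mathcal G)'+I\le C\mathcal L$. As $0\le\mathcal G\le\mathcal L^2$, Gr\"onwall's inequality yields $\mathcal L(t)+\int_0^tI\le C\epsilon$. Since $\|\psi\|_{L^\infty}\le\|\partial_x\psi\|_{L^1}\le C\mathcal L$, the bootstrap closes.

We also obtain $\iint|h_j|\le C\epsilon$. Integrate \eqref{eq:abs} for $f_j$ over the side of $X$ from which the $j$-characteristics exit. The flux through $X$ is $\int|\Lambda_j-\Lambda_i||f_j|\,dt'$, and it is bounded by $\|f_j(0)\|_{L^1}+\iint|h_j|\le C\epsilon$.
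\end{proof}

\subsection{An energy estimate}

The next lemma requires no smallness of second derivatives. This matters, because they are large for the data of Theorem \ref{thm1}.

\begin{lem}\label{lem:en}
There are $\delta_0,C>0$ such that, if $|\psi|+|w|\le\delta_0$ on $[t_1,t_2]\times\R$, then
\[
\|(\psi,w)(t_2)\|_{L^2}^2+\int_{t_1}^{t_2}\|w\|_{L^2}^2\,dt\le C\|(\psi,w)(t_1)\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
Let $\gamma_0=\lambda/(2b)$ and $g=4\eta\gamma_0$. We combine three functionals.

\textbf{First derivatives.} Define a quadratic form $H(V)$ by
\[
2H=\chi\mu a^2+3\chi gp^2+\mu gZ^2+\lambda^2q^2-\lambda gz^2+\lambda(4\eta-g)P^2 .
\]
The linearization of \eqref{eq:sys} at $\psi=0$ is
\[
\chi a_t+\lambda q_x=-a,\qquad\lambda q_t+\chi p_x+\mu Z_x=-q,\qquad P_t=p_x,\qquad Z_t=z_x .
\]
Multiply the first equation by $\mu a+gp$ and the second by $\lambda q-gz$, and use the last two. This gives
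\begin{align*}
H_t={}&-(\mu a+gp)(a+\lambda q_x)-(\lambda q-gz)(q+\chi p_x+\mu Z_x)\\
&+g(\mu Z-\chi p)z_x+\lambda\big(gz+(4\eta-g)P\big)p_x .
\end{align*}
Integrate by parts so that all derivatives fall on $p$ and $Z$. The terms with $Z_x$ cancel, and those with $p_x$ add up to $(2bg-4\eta\lambda)zp_x=0$. So, for the linearized system,
\[
\frac d{dt}\int H\,dx=-\int\mathcal D_1\,dx,\qquad\mathcal D_1=(\mu a+gp)a+(\lambda q-gz)q.
\]
In particular, $(B^0)^{-1}B^1$ is symmetric with respect to $H$. Its eigenvalues are distinct, so $H$ is a linear combination of the $w_i^2$.

For the nonlinear system, \eqref{eq:ric} and $|\partial_x\Lambda_i|\le C|w|$ give
\begin{equation}\label{eq:sq}
\partial_tw_i^2+\partial_x(\Lambda_iw_i^2)=-2w_i\sum_jL_{ij}w_j+\cO(\delta_0|w|^2).
\end{equation}
The quadratic term on the right is the same as for the linearized system. Hence $\mathcal I_1=\int H\,dx$ satisfies $\mathcal I_1'=-\int\mathcal D_1\,dx+\cO(\delta_0\|w\|_{L^2}^2)$.

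\textbf{Entropy.} By \eqref{eq:T},
\[
T^{\alpha\beta}\partial_\alpha(u_\beta/\theta)=\tfrac14\partial_\alpha(\theta^3u^\alpha)+\theta^2(Ap+SZ+Qq).
\]
Therefore $\mathcal I_2=\int\big(T^{00}+T^{0\beta}u_\beta/\theta-\frac14\theta^3u^0+\frac14\big)dx$ satisfies
\[
\mathcal I_2'=\int\theta^2\big(\tfrac13\chi a^2-\tfrac43\eta Z^2+\lambda q^2\big)dx .
\]
The integrand of $\mathcal I_2$ is $\frac32\ell^2+\frac12\varphi^2+\ell A+\varphi Q+\cO(|\psi|^3+|\psi|^2|w|)$.

\textbf{Cross term.} The functional $\mathcal I_3=-\int\ell\,\partial_x\varphi\,dx$ satisfies $\mathcal I_3'=\int(zP-Zp)\,dx$. Its integrand is $-\ell Z+\cO(|\psi|^2|w|)$.

Now let $\mathcal I=\mathcal I_1+\gamma\mathcal I_2+g\mathcal I_3$. Using $p=\frac13(a-Z)$ and $z=q-P$, we find $\mathcal I'=-\int\mathcal D\,dx+\cO(\delta_0\|w\|^2_{L^2})$ with
\[
\mathcal D=\Big(\mu+\frac{g-\gamma\chi}3\Big)a^2+\frac{4\eta(\gamma-\gamma_0)}3Z^2+(\lambda-g-\gamma\lambda)q^2+gP^2 .
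\]
At $\gamma=\gamma_0$, the coefficients of $a^2$ and $q^2$ are $\mu(1-\gamma_0)>0$ and $\gamma_0(2\chi+\lambda-4\eta)>0$. So $\mathcal D$ is positive definite for $\gamma$ slightly larger than $\gamma_0$.

At $\gamma=\gamma_0$, twice the quadratic part of the integrand of $\mathcal I$ equals
\[
3\gamma_0(\ell+S)^2+\gamma_0(\varphi+Q)^2+\chi\mu(1-\gamma_0)a^2+2\mu gZ^2+\lambda\big[(1-\gamma_0)(\lambda q^2+4\eta P^2)-g(q-P)^2\big].
\]
We have $(q-P)^2\le(\frac1\lambda+\frac1{4\eta})(\lambda q^2+4\eta P^2)$. Moreover, $g(\frac1\lambda+\frac1{4\eta})<1-\gamma_0$, because this is equivalent to $2\eta<\chi$. The whole expression is thus positive definite in $(\psi,V)$, and it remains so for $\gamma$ near $\gamma_0$. Fix such a $\gamma>\gamma_0$ and take $\delta_0$ small. Then $\mathcal I$ is comparable to $\|(\psi,w)\|_{L^2}^2$, and $\mathcal I'\le-c_0\|w\|_{L^2}^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

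In each case we first fix a time $T_1$, depending only on $M$ and $\tau$, and then take $\epsilon$ small. Let $W(t)=\sup_{[0,t]\times\R}|w|$. Every product $w_jw_k$ in \eqref{eq:ric} contains a factor whose index is not $i$. So Lemma \ref{lem:amp} gives, along any $i$-characteristic and for $t\le T_1$,
\begin{equation}\label{eq:pert}
\frac{dw_i}{dt}=-(1+\cO(\epsilon))d_iw_i-(1+\cO(\epsilon))(1-c_i^2)w_i^2+\mathcal R_i,\qquad\int_0^t|\mathcal R_i|\,dt'\le C\epsilon(1+W(t)).
\end{equation}
The constants here depend on $T_1$, but not on $W$. Let $\hat w$ solve
\[
\hat w'=-d_i\hat w-(1-c_i^2)\hat w^2
\]
with the same initial value as $w_i$. By Gr\"onwall's inequality, for each $K>0$,
\begin{equation}\label{eq:cmp}
|w_i-\hat w|\le C_K\epsilon\qquad\text{as long as }t\le T_1,\ W\le K\text{ and }|\hat w|\le2K.
\end{equation}

\textbf{The subcritical case.} Here $|\hat w(t)|\le Me^{-\tau d_it}$. Choose $T_1$ such that $Me^{-\tau d_iT_1}\le\delta_0/4$ for all $i$. By \eqref{eq:cmp} with $K=2M$, the solution exists up to $T_1$, with $W(T_1)<2M$ and $|w(T_1)|\le\delta_0/2$. Lemma \ref{lem:amp} gives $\|w(t)\|_{L^2}^2\le C\epsilon$ on $[0,T_1]$. Integrating $\partial_t\psi$ in time, we also get $\|\psi(T_1)\|_{L^2}^2\le C\epsilon$.

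For $t\ge T_1$, assume as a bootstrap that $|\psi|+|w|\le\delta_0$. Lemma \ref{lem:en} gives
\[
\|(\psi,w)(t)\|_{L^2}^2+\int_{T_1}^t\|w\|_{L^2}^2\,dt'\le C\epsilon ,
\]
with $C$ independent of $t$. Hence $|\psi|\le C\sqrt\epsilon$ by Sobolev's inequality. Integrating \eqref{eq:sq} for $w_j$ over one side of an $i$-characteristic, $i\neq j$, gives $\int_{T_1}^tw_j^2\,dt'\le C\epsilon$ along this curve. We may assume that $\delta_0$ was chosen so small that \eqref{eq:ric} implies
\[
\frac d{dt}|w_i|\le-\frac{d_i}2|w_i|+C\sum_{j\ne i}|w_j|
\]
along $i$-characteristics. The Cauchy--Schwarz inequality then yields $|w_i|\le\delta_0/2+C\sqrt\epsilon$. This closes the bootstrap, and Proposition \ref{prop:lwp} proves (i).

\textbf{The supercritical case.} Take $T_1=1+\max_id_i^{-1}\log(1+1/\tau)$, so that $T_1\ge T_0+1$. The function $\zeta=-(1-c_i^2)\hat w$ solves $\zeta'=\zeta^2-d_i\zeta$. If $\zeta(0)\le d_i$, then $|\hat w|$ does not increase. Otherwise
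\[
\zeta(t)=\frac{d_i}{1-e^{-d_i(T_\zeta-t)}},\qquad T_\zeta=\frac1{d_i}\log\frac{\zeta(0)}{\zeta(0)-d_i},
\]
and the smallest $T_\zeta$ over all characteristics is $T_0$. Thus all $\hat w$ are bounded on $[0,T_0-\tau]$ in terms of $M$ and $\tau$. By \eqref{eq:cmp}, $T>T_0-\tau$.

For $K>M$, let $t_K$ be the first time at which $W=K$. Apply \eqref{eq:cmp} on a characteristic with $T_\zeta=T_0$. It shows that $t_K$ exists and that $t_K<T_0$, provided $\epsilon$ is small in terms of $K$.

We claim that there are $K_0=K_0(M)$ and $C_0$ such that
\begin{equation}\label{eq:dbl}
t_{2K}\le t_K+C_0/K\qquad\text{whenever }K\ge K_0\text{ and }t_K+C_0/K<T_1,
\end{equation}
for $\epsilon$ small \emph{independently of $K$}. Up to time $t_K$, the signs of the first two terms in \eqref{eq:pert} give
\[
w_i\le M+C\epsilon(1+K)<K .
\]
If $c_i^2=1$, the same bound holds for $-w_i$. So at time $t_K$ there is a point where $w_i=-K$ for some $i$ with $c_i^2<1$. Follow the $i$-characteristic through this point. As long as $W\le2K$ and $-w_i\ge K/2$, equation \eqref{eq:pert} gives, for $K_0$ large,
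\[
-w_i(t)\ge K-C\epsilon(1+2K)+c_0K^2(t-t_K)\ge\tfrac34K+c_0K^2(t-t_K).
\]
Hence the condition $-w_i\ge K/2$ persists, and $W$ reaches $2K$ within time $2/(c_0K)$. The solution cannot terminate earlier, by Proposition \ref{prop:lwp}. This proves \eqref{eq:dbl}.

Fix $K\ge K_0$ with $2C_0/K<\tau$, and apply \eqref{eq:dbl} to $K,2K,4K,\dots$. It follows that $W$ becomes infinite by time $t_K+2C_0/K<T_0+\tau$. The bound on $\psi$ is Lemma \ref{lem:amp}. This proves (ii). \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

The idea is to work in a thin strip behind the fastest characteristic. The other three families cross the strip quickly, so the growth found in Lemma \ref{lem:nu} can be followed up to the shock. Constants may now depend on $\Theta_0$ and $f$.

\textbf{Setup.} The data converge in every $C^k$, because $\epsilon h^{-k}\to0$. Since the first family is the fastest, $\Omega$ is a determinate region. Let $\sigma_\epsilon\le\infty$ be the maximal time of existence in $\Omega$.

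Let $Y(\sigma,\upsilon)$ be the $1$-characteristic with $Y(0,\upsilon)=\upsilon$. For $\upsilon\ge h$ the solution equals the background, so it suffices to study the strip $|\upsilon|\le h$. Define
\[
J=\partial_\upsilon Y>0,\qquad G=J\omega_1,\qquad\mathcal B=|\omega_\perp|+|\tilde\psi|.
\]
Initially $J=1$, $\mathcal B\le C\epsilon$ and $G=\epsilon g_0$, where $g_0(\upsilon)=f'(\upsilon/h)/(2c_1(1+\rho_1))$. The numbers $m_0=-\min g_0>0$ and $\|g_0\|_{L^\infty}$ do not depend on $\epsilon$.

At fixed $\upsilon$ we have $\partial_\sigma J=J(1-c_1^2)\tilde\Gamma_1^{-2}\partial_Y\vartheta$. Combine this with \eqref{eq:om} and \eqref{eq:dY}. In the equation for $G$, the two terms containing $J\omega_1^2$ cancel exactly. For $\mathcal B\le1$ and bounded $J$, we obtain
\begin{equation}\label{eq:JG}
\partial_\sigma G=M_{11}G+\cO\big(\mathcal B(1+|G|)\big),\qquad\partial_\sigma J=(1-c_1^2)G+\cO\big(\mathcal B(1+|G|)\big).
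\end{equation}
Put
\[
E(\sigma)=\exp\int_0^\sigma M_{11},\qquad\mathcal T(\sigma)=(1-c_1^2)\,\epsilon\int_0^\sigma E .
\]
By Lemma \ref{lem:nu}, $e^{-\nu\sigma}E(\sigma)$ has a positive limit. Since $c_1<1$ and $\nu>0$, we can define $\sigma_*$ by $m_0\mathcal T(\sigma_*)=2$. Then
\[
\sigma_*\le C|\log\epsilon|,\qquad\epsilon E\le C\ \text{ on }[0,\sigma_*],\qquad E(\sigma')\le CE(\sigma)\ \text{ for }0\le\sigma'\le\sigma .
\]
For $\sigma<\min(\sigma_\epsilon,\sigma_*)$ we make the bootstrap assumptions
\begin{equation}\label{eq:boot}
\mathcal B\le1,\qquad J\le C_0,\qquad|G|\le C_0\epsilon E,\qquad C_0=2+(1+2/m_0)\|g_0\|_{L^\infty}.
\end{equation}

\textbf{The transversal quantities.} Along a $j$-characteristic with $j\ne1$,
\[
\frac{d\upsilon}{d\sigma}=\frac{\tilde\Lambda_j-\tilde\Lambda_1}J\le-c_0 .
\]
Traced backwards, such a curve therefore reaches, within time $Ch$, either $\upsilon=h$, where $\omega=0$, or $\sigma=0$. Along it, \eqref{eq:om} gives
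\[
|d\omega_j/d\upsilon|\le CJ(|\omega|+\mathcal B)\le C(|G|+\mathcal B).
\]
By \eqref{eq:dY}, the same bound holds for $\partial_\upsilon\tilde\psi$ at fixed $\sigma$, and $\tilde\psi=0$ at $\upsilon=h$. Thus
\[
\mathcal B(\sigma,\upsilon)\le C\epsilon\mathbf 1_{\{\sigma\le Ch\}}+Ch\sup_{\sigma'\le\sigma,\ |\upsilon'|\le h}(|G|+\mathcal B).
\]
Taking the supremum and absorbing the last term shows that the supremum of $\mathcal B$ is at most $C\epsilon E(\sigma)$. Inserting this on the right gives
\begin{equation}\label{eq:B}
\mathcal B\le C\epsilon\mathbf 1_{\{\sigma\le Ch\}}+Ch\,\epsilon E(\sigma)\le Ch .
\end{equation}

\textbf{The fastest mode.} Note that $|G|\le C$ and $h(1+\sigma_*)\le C/|\log\epsilon|$. Integrating \eqref{eq:JG} with the help of \eqref{eq:B}, we find
\begin{equation}\label{eq:final}
G=\epsilon E\,\big(g_0+o(1)\big),\qquad J=1+\mathcal T g_0+o(1),
\end{equation}
uniformly as $\epsilon\to0$. Together with \eqref{eq:B}, this strictly improves \eqref{eq:boot}.

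\textbf{The shock.} Consider a label $\upsilon$ with $g_0(\upsilon)=-m_0$. There $J>0$ and \eqref{eq:final} force $m_0\mathcal T\le1+o(1)$. Hence $\sigma_\epsilon<\sigma_*$. By Proposition \ref{prop:lwp} and \eqref{eq:B}, $\omega_1=G/J$ is unbounded as $\sigma\to\sigma_\epsilon$. So $J\to0$ along a sequence of points. This sequence is bounded, and we may assume that it converges.

By \eqref{eq:final}, it follows that $m_0\mathcal T(\sigma_\epsilon)=1+o(1)$, and that $g_0=-m_0+o(1)$ along the sequence. The first relation gives $e^{-\sigma_\epsilon}=(C_*+o(1))\epsilon^{1/\nu}$. The second shows that $G\le-c_0$ along the sequence. Therefore
\[
s\,\partial_\alpha u^\alpha=sZ=-1+\sum_j\omega_j\to-\infty ,
\]
while $|\tilde\psi|\le Ch$ by \eqref{eq:B}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:p3}

We transfer the solution of Theorem \ref{thm2} to a flat initial slice and extend its data.

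\textbf{The Knudsen number in terms of the data.} Let $v=V/\theta=\sum_i v_ir_i$, $\mathsf D=\theta^{-1}D$ and $\mathsf N=\theta^{-1}N$. By \eqref{eq:ric},
\begin{equation}\label{eq:v}
(\mathsf D+c_i\mathsf N)v_i=\Pi_i(v),
\end{equation}
where $\Pi_i$ is a polynomial without constant term. On a slice $\{t=\text{const}\}$, introduce the coordinate $\xi$ by
\[
\partial_\xi=(\theta\cosh\varphi)^{-1}\partial_x=\mathsf N-\tanh\varphi\,\mathsf D .
\]
Then $(1+c_i\tanh\varphi)\mathsf Dv_i=\Pi_i(v)-c_i\partial_\xi v_i$, and $1+c_i\tanh\varphi\ge1-c_1>0$.

The derivatives $\mathsf D\psi$ and $\mathsf N\psi$ are components of $v$, and $[\mathsf D,\mathsf N]$ is a combination of $\mathsf D$ and $\mathsf N$ with coefficients linear in $v$. By induction on $j$, each $\theta^{-j}X_1\cdots X_j\psi$ is therefore a polynomial without constant term in $v,\dots,\partial_\xi^{j-1}v$. Its coefficients are bounded functions of $\varphi$. Conversely, $\partial_\xi^{j-1}v$ is a polynomial of the same kind in the quantities that define $\Kn_j$. Hence, pointwise,
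\begin{equation}\label{eq:equiv}
C_k^{-1}\Kn_k\le\max_{j<k}|\partial_\xi^jv|\le C_k\Kn_k
\end{equation}
whenever one of the two quantities is at most $1$. The constant does not depend on $\theta$ or $\varphi$.

On the Bjorken flow, $v$ depends only on $s$. So $\mathsf Nv=0$, $\mathsf Dv_i=\Pi_i(v)$ and $|v|\le C/\Theta$. For large $\Theta_0$, this gives $\Kn_k\le C_k/\Theta_0$ on $\{s\ge1\}$, with $C_k$ independent of $\Theta_0$. We fix $\Theta_0$ large in terms of $k$ and $\kappa$.

\textbf{A flat segment.} Take the solution of Theorem \ref{thm2} with $\epsilon$ small. The strip $|\upsilon|\le h$ up to the shock is determined by the data on the arc
\[
\{\sigma=0,\ -1\le Y\le Y_1\},\qquad Y_1=1+2\sigma_* .
\]
Let $\Sigma$ be the straight segment joining the endpoints of this arc, and let $\mathcal U$ be the region between $\Sigma$ and the arc. The set $\{s\ge1\}$ is convex and $\Sigma$ is spacelike. Hence $-(Y+1)\le\sigma\le0$ in $\mathcal U$.

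Towards the past, the perturbation \eqref{eq:bjdata} influences only the set $|Y|\le h+c_1|\sigma|$. This set meets $\mathcal U$ only where $|\sigma|\le\sigma_1:=2/(1-c_1)$, and $\sigma_1$ does not depend on $\epsilon$. By continuous dependence, for small $\epsilon$ the solution extends backwards to $-\sigma_1\le\sigma\le0$, and it converges there to the Bjorken flow in every $C^k$. In the rest of $\mathcal U$ we continue it by the Bjorken flow. We obtain a smooth solution on $\mathcal U$ with $\Kn_k\le2C_k/\Theta_0$ on $\Sigma$.

\textbf{Extension of the data.} After a boost and a translation, $\Sigma\subset\{t=0\}$. By \eqref{eq:equiv}, the norm of $v$ in $C_\xi^{k-1}(\Sigma)$ is at most $C_k'/\Theta_0$. Using Borel's construction at the two endpoints, extend $v$ to a function in $C_c^\infty(\R_\xi)$ whose norm is at most $C_k''/\Theta_0$. Write $v=(v_p,v_P,v_z,v_Z)$, and extend $\ell$, $\varphi$ and $x$ by solving
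\[
\partial_\xi\ell=v_P-v_p\tanh\varphi,\qquad\partial_\xi\varphi=v_Z-v_z\tanh\varphi,\qquad\partial_\xi x=(\theta\cosh\varphi)^{-1}.
\]
With $V=\theta v$, these are smooth data on $\R$ that satisfy the constraints and are constant near each end.

At each end, add to $v$ a term $(0,v_P,0,v_Z)$ supported in a long interval where $v$ vanished. Choose its integrals so that $\psi$ returns to $0$. If the interval is long enough, the added term is as small in $C^{k-1}_\xi$ as we like. The data are now compactly supported. By \eqref{eq:equiv} and the choice of $\Theta_0$, they satisfy $\Kn_k\le\kappa$.

The region $\mathcal U$ lies in the domain of dependence of $\Sigma$. By uniqueness, a global smooth solution with these data would agree with ours in $\mathcal U$, and then in the strip. This contradicts Theorem \ref{thm2}. The strip is the region described in the statement. \qed

\appendix
\section{ODE theory}

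\begin{lem}\label{lem:ode}
For every $\Theta_0>0$, the system \eqref{eq:ode} has a solution on $\R$ such that $\Theta(0)=\Theta_0$, $\Theta$ is decreasing, and \eqref{eq:bg} holds.
\end{lem}

\begin{proof}
We have $y'>0$ at $y=0$ and $y'<0$ at $y=y_\infty$. So the set $\{\Theta>0,\ 0\le y\le y_\infty\}$ is forward invariant. In this set, $-\frac23\le\Theta'/\Theta\le-\frac59$.

For $j>\Theta_0$, take the forward solution through $(\Theta,y)=(j,0)$, and translate it so that $\Theta(0)=\Theta_0$. As $j\to\infty$, the starting times tend to $-\infty$, and the solutions are locally uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution on $\R$ that lies in the same set.

For $\sigma\ge0$ we have $\Theta\le\Theta_0e^{-5\sigma/9}$, and
\[
(y_\infty-y)'=\frac{\Theta y}\chi-\Big(y+y_\infty+\frac23\Big)(y_\infty-y)\le\frac\Theta\chi-\frac23(y_\infty-y).
\]
Integrating this inequality gives \eqref{eq:bg}.
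\end{proof}

\end{document}
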